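# A short proof that strictly convex corners scatter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Päivärinta, Salo and Vesalainen proved that a potential with a convex planar corner has no non-scattering energies. They proved the same for circular conic points in $\mathbb R^3$ whose angle lies outside a countable set. We give one short proof of both theorems. We rescale the total wave at the vertex and test it against plain exponentials. The resulting question about harmonic polynomials is settled by a sum of squares, obtained from the Poisson kernels of the half-space and the ball. The proof covers all angles, all dimensions and all elliptic cones, and needs no Hölder continuity.

## 1. Introduction

Let $n\ge2$ and $\lambda=k^2$ with $k>0$. Write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$. An *incident wave* is a function
$$u_0(x)=\int_{S^{n-1}}e^{ikx\cdot\theta}g(\theta)\,d\theta,\qquad g\in L^2(S^{n-1}).$$
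For a short-range potential $V$, the *total wave* is the solution $u$ of $(-\Delta+V-\lambda)u=0$ for which $u-u_0$ is outgoing. The energy $\lambda$ is *non-scattering* if the far field pattern of $u-u_0$ vanishes for some $g\neq0$. We call $V$ *superexponentially decaying* if $e^{b|x|}V$ is bounded for every $b>0$.

Fix an invertible real $(n-1)\times(n-1)$ matrix $A$, and put
$$C=\{x\in\mathbb R^n:\ |Ax'|\le x_n\}.$$
There is $\delta>0$ such that $x_n\ge\delta|x|$ on $C$.

**Theorem 1.** *Let $V$ be superexponentially decaying and zero outside $C$. Suppose that $V(x)\to V_0\ne0$ as $x\to0$ within $C$. Then $V$ has no non-scattering energies.*

For $A=\cot(\gamma/2)I$, the set $C$ is the sector ($n=2$) or circular cone of opening angle $\gamma\in(0,\pi)$. After a rotation, Theorem 1 therefore contains both main theorems of [PSV]. Those concern $V=\chi_C\varphi$, where $\varphi$ is superexponentially decaying, $\varphi(0)\ne0$, and $\langle x\rangle^\alpha\varphi\in C^s$, in two cases:

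- $n=2$, $\alpha>5/3$ and $s>0$;
- $n=3$, $\alpha>9/4$, $s>1/4$, and $\gamma$ outside a countable set.

### Previous results and proofs

Blåsten, Päivärinta and Sylvester [BPS] treated rectangular corners using complex geometrical optics (CGO) solutions. The proof in [PSV] follows their plan. It needs a density theorem for scattering solutions, the Kenig–Ruiz–Sogge estimates, Sobolev multiplier estimates for $\chi_C$, and separate computations for $n=2$ and $n=3$.

Elschner and Hu [EH] removed the exceptional angles for bounded obstacles with Hölder contrast. They use the solvability and asymptotic theory of the Laplacian on cones in weighted Sobolev and Hölder spaces. Their result is local, and it also covers edges, reentrant corners and vanishing contrasts, which we do not treat.

Blåsten and Pohjola [BP] gave another proof for all convex circular cones in $\mathbb R^3$. They combine CGO solutions with a Christoffel–Darboux formula for associated Legendre functions. They also treat all but countably many cones in certain deformation families.

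Further proofs for planar corners use CGO solutions with nonlinear phases [X, RX]. Salo and Shahgholian [SS] treat planar corners and edges by free boundary methods, including optimal regularity and a Weiss monotonicity formula. Much more is known if the incident wave is assumed not to vanish at the singular point; see the survey [CV].

### What is new

The proof below uses none of this machinery, and no Carleman estimate. There are two simplifications.

1. We rescale the **total** wave, instead of expanding the incident wave. The test functions are then exact exponentials, and the passage to the limit is dominated convergence.
2. The Laplace transform of a nonzero harmonic polynomial over $C$ is shown not to vanish identically on the null cone by a **sum of squares**, identity (5). The argument is the same for every dimension, degree and angle.

To my knowledge, for unrestricted incident waves the statement is also new in three respects: it allows circular cones with $n\ge4$, arbitrary elliptic cones, and potentials with no modulus of continuity at the vertex.

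Several ideas are borrowed. The reduction to a Laplace transform over a cone comes from [BPS]. Testing a non-radiating source against free solutions appears in [KS], [B] and [BP, §3], and it settles the case $u(0)\neq0$. Step 2 below reproves a case of Vesalainen's half-space Rellich theorem [V]. The choice of scales in Step 3 is standard in free boundary theory; see [SS, §2]. Representation (4) is a finite form of Whittaker's classical formula for harmonic functions.

## 2. Textbook facts

Apart from basic real and complex analysis, we use only the following.

**(a) The Lippmann–Schwinger equation** [H, Ch. XIV]. Let $R(z)=(-\Delta-z)^{-1}$ and $f=Vu$. The total wave lies in $H^2_{\rm loc}$ and satisfies $\int_{|x|<r}|u|^2=O(r)$ as $r\to\infty$. In the sense of distributions,
$$u_0-u=\lim_{\varepsilon\downarrow0}R(\lambda+i\varepsilon)f .$$
The far field pattern is a nonzero constant times $\hat f(k\theta)=\int e^{-ik\theta\cdot x}f(x)\,dx$, for $\theta\in S^{n-1}$.

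**(b) The interior estimate** [GT, Ch. 9]. If $w\in H^2_{\rm loc}(\mathbb R^n)$ and $\Delta w=qw$ with $|q|\le Q$, then $w\in C^1$ and
$$|w(x)|+|\nabla w(x)|\le c(n,Q)\,\|w\|_{L^2(B(x,1))}.$$

**(c) The two Poisson kernels** [SW, Ch. I §1 and Ch. IV §2]. For $y\in\mathbb R^n$ with $y_n>0$,
$$\int_{\mathbb R^{n-1}}e^{-y_n|w|-iy'\cdot w}\,dw=c_n\frac{y_n}{|y|^n},\qquad c_n>0.\tag{1}$$
Let $Y$ run over a real orthonormal basis of spherical harmonics for the normalized measure on $S^{n-1}$. Then
$$\frac{1-t^2}{|y-tz|^n}=\sum_Y t^{\deg Y}\,Y(y)Y(z),\qquad y,z\in S^{n-1},\ -1<t<1.\tag{2}$$
On $S^{n-1}$, every homogeneous polynomial of degree $N$ is a linear combination of the $Y$ of degrees $N,N-2,N-4,\dots$

## 3. Harmonic polynomials on the cone

**Lemma 2.** *Let $P$ be a harmonic polynomial with complex coefficients. If*
$$\int_C P(x)\,e^{-i\xi\cdot x'-|\xi|x_n}\,dx=0\qquad\text{for all }\xi\in\mathbb R^{n-1}\setminus\{0\},$$
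*then $P=0$.*

**Proof.** By scaling, the hypothesis holds for $P(sx)$ for every $s>0$. Hence it holds for each homogeneous part of $P$, and we may assume that $P$ is homogeneous of degree $N$.

For $y\in\mathbb R^n$ put $\ell_y(x)=y_nx_n+iy'\cdot Ax'$. This is linear in $y$. Integrate first in $x_n$, substitute $w=Ax'$, and use (1). This gives
$$\int_C e^{-\ell_y(x)}\,dx=\frac{c}{|y|^n}\quad\text{for }y_n>0,\qquad c=\frac{c_n}{|\det A|}.\tag{3}$$

Let $\Gamma=\{y\in S^{n-1}:y_n=|A^Ty'|\}$, and note that $y_n>0$ on $\Gamma$. Up to positive factors, the forms $\ell_y$ with $y\in\Gamma$ are exactly the forms $x_n+i\eta\cdot x'$ with $\eta\in\mathbb R^{n-1}$, $|\eta|=1$. In particular, the hypothesis gives $\int_CPe^{-\ell_y}\,dx=0$ for $y\in\Gamma$.

We claim that $P$ is a finite sum
$$P=\sum_j a_j\,\ell_{y_j}^N,\qquad a_j\in\mathbb C,\quad y_j\in\Gamma.\tag{4}$$
This is clear for $N=0$. For $N\ge1$ and $|\eta|=1$, the polynomial $h_\eta=(x_n+i\eta\cdot x')^N$ is harmonic. Its Cauchy data on $x_n=0$ are
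$$\big((i\eta\cdot x')^N,\ N(i\eta\cdot x')^{N-1}\big).$$
The two entries have opposite parity in $\eta$, so combining $h_\eta$ and $h_{-\eta}$ isolates either one. By polarization, the $d$-th powers of real linear forms span the homogeneous polynomials of degree $d$. Some combination of the $h_\eta$ therefore has the same Cauchy data as $P$. These data determine a harmonic polynomial through the equation $\partial_n^2P=-\Delta_{x'}P$. This proves (4).

For small real $t$, formulas (3) and (2) give
$$
\begin{aligned}
\sum_{j,m}a_j\bar a_m\int_C e^{t\ell_{y_j}-\ell_{y_m}}\,dx
&=c\sum_{j,m}\frac{a_j\bar a_m}{|y_m-ty_j|^n}\\
&=\frac{c}{1-t^2}\sum_Yt^{\deg Y}\Big|\sum_ja_jY(y_j)\Big|^2 .
\end{aligned}\tag{5}
$$
The integrands decay exponentially, uniformly for small $t$, so we may differentiate under the integral. Comparing the coefficients of $t^N$ and using (4), we get
$$0=\frac1{N!}\sum_m\bar a_m\int_CP\,e^{-\ell_{y_m}}\,dx
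=c\sum_{\deg Y=N,\,N-2,\dots}\Big|\sum_ja_jY(y_j)\Big|^2 .$$
Every square on the right must vanish. By (c), $\sum_ja_jp(y_j)=0$ for every homogeneous polynomial $p$ of degree $N$. Fix $x$ and take $p(y)=\ell_y(x)^N$. Then (4) gives $P(x)=0$. ∎

## 4. Proof of Theorem 1

Suppose that $g\neq0$ and that the far field pattern vanishes. By (a) and (b), $u$ is continuous and $u(x)=O(|x|^{1/2})$ at infinity. Thus $f=Vu$ decays superexponentially, and
$$F(\xi,\kappa)=\int e^{-i\xi\cdot x'-\kappa x_n}f(x)\,dx$$
is entire on $\mathbb C^{n-1}\times\mathbb C$.

### Step 1. The source is orthogonal to exponential solutions

Let $\omega\in\mathbb R^{n-1}$ be a unit vector. By (a), the entire function $z\mapsto F(k\omega\cos z,\ ik\sin z)$ vanishes for real $z$, and hence for all $z$. The pair $(\cos z,\sin z)$ runs through all complex solutions of $p^2+q^2=1$. Therefore
$$F(\xi,\kappa)=0\qquad\text{whenever }\xi\in\mathbb R^{n-1}\text{ and }\kappa^2=|\xi|^2-\lambda.\tag{6}$$

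### Step 2. The total wave has finite order at the vertex

Let $\kappa_\varepsilon=(|\xi|^2-\lambda-i\varepsilon)^{1/2}$ with $\operatorname{Re}\kappa_\varepsilon>0$. The Fourier transform in $x'$ turns $R(\lambda+i\varepsilon)$ into convolution in $x_n$ with $e^{-\kappa_\varepsilon|x_n|}/(2\kappa_\varepsilon)$. Since $f$ is supported in $\{x_n\ge0\}$, for $x_n<0$ we obtain
$$R(\lambda+i\varepsilon)f(x)=(2\pi)^{1-n}\int_{\mathbb R^{n-1}}e^{i\xi\cdot x'+\kappa_\varepsilon x_n}\,\frac{F(\xi,\kappa_\varepsilon)}{2\kappa_\varepsilon}\,d\xi .$$
For $x_n\le-h<0$, the integrand is bounded by the integrable function
$$\|f\|_{L^1}\,\big||\xi|^2-\lambda\big|^{-1/2}\exp\!\big(-h(|\xi|^2-\lambda)_+^{1/2}\big).$$
By (6), $F(\xi,\kappa_\varepsilon)\to0$ as $\varepsilon\downarrow0$. Dominated convergence shows that the integral tends to zero, uniformly on $\{x_n\le-h\}$. Hence, by (a), $u=u_0$ on $\{x_n<0\}$.

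The function $u_0$ is real analytic, and it is nonzero because it is the Fourier transform of a nonzero measure. So there is a unit vector $\theta$ with $\theta_n<0$ for which the analytic function $r\mapsto u_0(r\theta)$ is not identically zero. Let $d\ge0$ be its order of vanishing at $r=0$. Then, for some $c_0>0$ and all small $r>0$,
$$M(r):=\max_{|x|\le r}|u(x)|\ge c_0r^d.\tag{7}$$

### Step 3. Rescaling

The function $M(r)/r^{d+1}$ is continuous on $(0,\infty)$. It tends to $\infty$ as $r\to0$, by (7), and to $0$ as $r\to\infty$, since $M(r)=O(r^{1/2})$. For $j=1,2,\dots$, let $r_j$ be the largest $r$ at which it equals $j$. Then $r_j\to0$, and $M(r)\le jr^{d+1}$ for $r\ge r_j$.

The functions $u_j(x)=u(r_jx)/M(r_j)$ therefore satisfy
$$\max_{|x|\le1}|u_j|=1,\qquad |u_j(x)|\le(1+|x|)^{d+1},\qquad \Delta u_j=r_j^2\big(V(r_jx)-\lambda\big)u_j .$$
By (b) and the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to a function $P$. This function is nonzero, harmonic and of polynomial growth. By Liouville's theorem it is a polynomial.

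Fix a real $\xi\ne0$. For large $j$, put $s_j=(|\xi|^2-\lambda r_j^2)^{1/2}\ge|\xi|/2$. By (6), $F(\xi/r_j,s_j/r_j)=0$. After a change of variables, this reads
$$\int_C V(r_jx)\,u_j(x)\,e^{-i\xi\cdot x'-s_jx_n}\,dx=0 .$$
The integrand is bounded by $\|V\|_\infty(1+|x|)^{d+1}e^{-\delta|\xi||x|/2}$. Dominated convergence gives
$$V_0\int_CP(x)\,e^{-i\xi\cdot x'-|\xi|x_n}\,dx=0 .$$
Since $V_0\neq0$, Lemma 2 forces $P=0$. This contradiction proves Theorem 1. ∎

**Remark.** The energy is fixed throughout, so taking $V=-k^2m$ gives the acoustic version stated in [PSV] for a contrast $m$. The proof never uses that $V$ is real. It applies to complex $V$ whenever a total wave as in (a) exists.

## 5. A supplement: curved cones and polynomial decay

This section is not needed for the theorems of [PSV]. It records what the same proof gives with one extra argument.

**Proposition 3.** *Suppose that*

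- *$V$ vanishes outside $\{x_n\ge\delta|x|\}$ for some $\delta>0$;*
- *$V(r\,\cdot)\to V_0\chi_C$ in $L^1_{\rm loc}$ as $r\downarrow0$, where $V_0\neq0$;*
- *$(1+|x|)^\beta V$ is bounded for some $\beta>(n+1)/2$.*

*Then $V$ has no non-scattering energies.*

**Proof.** Suppose again that $g\ne0$ and that the far field pattern vanishes. By (a), $f=Vu\in L^2$, and Cauchy–Schwarz gives $\int_{r<|x|<2r}|f|=O(r^{(n+1)/2-\beta})$. Thus $f\in L^1$, and $F$ is bounded and continuous on $\mathbb R^{n-1}\times\{\operatorname{Re}\kappa\ge0\}$.

Steps 2 and 3 use (6) only for $\operatorname{Re}\kappa\ge0$. For $|\xi|\le k$, this is the vanishing of the far field pattern. For $|\xi|>k$, put $z=s-i\tau$ with $\tau\ge0$. The exponential in the integral defining $F(k\omega\cos z,ik\sin z)$ has modulus
$$\exp\!\big(-k\sinh\tau\,(x_n\cos s-\omega\cdot x'\sin s)\big).$$
If $s_0>0$ is small and $|s|<s_0$, then $x_n\cos s-\omega\cdot x'\sin s\ge\delta|x|/2$ on the support of $f$. The integral is therefore holomorphic in the half-strip $|s|<s_0$, $\tau>0$. It is continuous up to $\tau=0$, where it vanishes. By Schwarz reflection it vanishes identically. Taking $s=0$ gives $F(k\omega\cosh\tau,k\sinh\tau)=0$, which is the required case of (6).

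Step 2 is now unchanged. In Step 3, integrate over $\{x_n\ge\delta|x|\}$ instead of $C$, and pass to a further subsequence along which $V(r_jx)\to V_0\chi_C(x)$ almost everywhere. ∎

For a related Rellich theorem in the exterior of a convex cone, see [BFHT].
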